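# Integer constants suffice: a sharp Kamp theorem for metric temporal logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hunter, Ouaknine and Worrell proved that metric temporal logic (MTL) with rational constants is expressively complete for first-order logic of order and metric. Their translation introduces fractional constants, which were believed to be unavoidable. We show that over the non-negative reals they are not needed: MTL with integer constants, and in fact a logic with five modalities, expresses all of FO(<,+1). This refutes a 2007 conjecture of Hirshfeld and Rabinovich. More generally, for every group of constants, over both the half-line and the full line, we determine exactly which bounded "eventually" modalities must be added to Until, Since and the punctual modalities to obtain expressive completeness.

## 1. Introduction

### 1.1 The logics

The time domain $T$ is $\mathbb R$ or $\mathbb R_{\ge0}$. A *signal* assigns an arbitrary subset of $T$ to each proposition. We do not assume finite variability.

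Throughout, $K$ is a nonzero additive subgroup of $\mathbb R$. The logic $\mathrm{FO}[K]$ is first-order logic with $<$, unary predicates, and functions $+\gamma$ for $\gamma\in K$. On $\mathbb R_{\ge0}$ we take $\gamma\ge0$, since the partial inverses are definable. Thus $\mathrm{FO}[\mathbb Z]$ is FO(<,+1).

We use the following modalities, evaluated at $x\in T$.

- $\alpha\,\mathsf U\,\beta$: $\beta$ holds at some $y>x$, and $\alpha$ holds throughout $(x,y)$. Since, written $\mathsf S$, is the mirror image.
- $\langle\gamma\rangle\alpha$: the point $x+\gamma$ belongs to $T$ and satisfies $\alpha$. We call these punctual modalities *shifts*.
- $\Diamond_\varepsilon\alpha$: $\alpha$ holds somewhere in $(x,x+\varepsilon)$.

For $E\subseteq(0,\infty)$, let $\mathrm{TL}[K,E]$ have the Boolean connectives, $\mathsf U$, $\mathsf S$, the shifts $\langle\gamma\rangle$ for $\gamma\in K$, and $\Diamond_\varepsilon$ for $\varepsilon\in E$. We do not require $E\subseteq K$.

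Let $\mathrm{MTL}_K$ be MTL with past operators and with interval endpoints in $K\cup\{\infty\}$. It is a notational variant of $\mathrm{TL}[K,K_{>0}]$ and translates into $\mathrm{FO}[K]$.

A logic is *complete for* $\mathrm{FO}[K]$ if each $\mathrm{FO}[K]$ formula $\varphi(x)$ has a counterpart in it that agrees with $\varphi$ at every point of every signal. A *finite basis* is a finite set of $\mathrm{FO}[K]$-definable modalities whose temporal logic is complete for $\mathrm{FO}[K]$.

### 1.2 Previous results

- Hunter, Ouaknine and Worrell [HOW] proved that $\mathrm{MTL}_{\mathbb Q}$ is complete for $\mathrm{FO}[\mathbb Q]$ over $\mathbb R$. They noted that this carries over to $\mathbb R_{\ge0}$.
- Hunter [H] proved that, over $\mathbb R$, $\mathrm{MTL}_K$ is complete for $\mathrm{FO}[K]$ exactly when $K$ is dense. He also proved that $\mathrm{MTL}_{\mathbb Z}$ becomes complete after adding all the counting modalities $C_n$ ("at least $n$ times in the next time unit").
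- Ouaknine, Rabinovich and Worrell [ORW] proved that $\mathrm{MTL}_{\mathbb Z}$ is complete over each bounded domain $[0,N)$.
- Rabinovich [Ra] obtained a finite basis after adding a predicate "$x$ is an integer" to FO(<,+1).
- Hirshfeld and Rabinovich [HR07] proved that, over $\mathbb R$, no family of modalities defined from $<$ and $+1$ with bounded quantifier depth expresses all the $C_n$. They conjectured the same for $\mathbb R_{\ge0}$, in a remark in their introduction, and posed it as a question at the end of their Section 4.

### 1.3 New results

**Theorem 1.** Let $K$ be a nonzero subgroup of $\mathbb R$ and let $E\subseteq(0,\infty)$.

**(a)** Over $\mathbb R_{\ge0}$, $\mathrm{TL}[K,E]$ is complete for $\mathrm{FO}[K]$ if and only if $E\neq\emptyset$.

**(b)** Over $\mathbb R$, $\mathrm{TL}[K,E]$ is complete for $\mathrm{FO}[K]$ if and only if $E$ contains arbitrarily small numbers.

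**Corollary 2.** Over $\mathbb R_{\ge0}$, $\mathrm{MTL}_K$ and $\mathrm{FO}[K]$ are equally expressive for every $K$. In particular, FO(<,+1) has exactly the expressive power of
$$\mathsf U,\quad \mathsf S,\quad \langle1\rangle,\quad\langle-1\rangle,\quad\Diamond_1 .$$

So the Hirshfeld–Rabinovich conjecture is false, and on the half-line the theorem of [HOW] holds with no refinement of granularity.

On the full line, the case $E=K_{>0}$ of Theorem 1(b) gives the theorem of [HOW] and Hunter's dichotomy. The general case also shows that FO(<,+1) needs no fractional *punctual* modality. Any sequence of interval lengths tending to zero suffices, even an irrational one.

The next theorem identifies what is missing on the full line. Let $B^\gamma_m(\theta)$ be the sentence "every interval $(x,x+\gamma]$ contains at most $m$ points satisfying $\theta$". A set is *$\lambda$-separated* if its distinct points are at least $\lambda$ apart.

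**Theorem 3.** Work over $\mathbb R$ and fix $\lambda>0$.

**(a)** Every $\mathrm{FO}[K]$ formula $\varphi(x)$ is equivalent to a Boolean combination of $\mathrm{TL}[K,\{\lambda\}]$ formulas and sentences $B^\gamma_m(\theta)$, where $\theta\in\mathrm{TL}[K,\{\lambda\}]$ and $\gamma\in K_{>0}$. In particular, in each individual signal, $\mathrm{MTL}_{\mathbb Z}$ and FO(<,+1) define the same subsets of $\mathbb R$.

**(b)** $\mathrm{TL}[K,\{\lambda\}]$ is complete for $\mathrm{FO}[K]$ on the signals in which a distinguished proposition $O$ is a singleton. For $K=\mathbb Z$, it is enough that $O$ be nonempty and $1$-separated.

Taking $O=\mathbb Z$ recovers the existence of a finite basis in the setting of [Ra].

**Theorem 4.** Over $\mathbb R_{\ge0}$, $\mathrm{FO}[K]$ has a finite basis if and only if $K$ is finitely generated. Over $\mathbb R$ it never has one.

The last sentence was known for $K\subseteq\mathbb Q$ [HR07].

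**A correction.** It is stated in [HOW] that $\mathrm{MTL}_{\mathbb Z}$ is incomplete over $\mathbb R_{\ge0}$. Their Example 1 asserts that an argument of [HR07], based on $P=\{2k/3:k\in\mathbb N\}$, extends to punctual modalities. It does not. In that signal, $Q=\langle1\rangle P$ consists of the odd multiples of $1/3$. The formula $\neg Q\wedge(\neg Q\,\mathsf U\,P)$ defines the union of the intervals $((2k-1)/3,2k/3)$ for $k\ge1$, which is exactly $C_2(P)$. The main theorem of [HOW] and the theorems of [HR07] are unaffected.

### 1.4 The idea

As $x$ increases, the count $|P\cap(x,x+1]|$ rises at points of $P-1$ and falls at points of $P$. While it stays bounded, Until and Since can follow its changes. At the origin its value can be read directly.

The difficulty is to recover the value after it has been large or infinite. To become small again, the count must make a long descent or pass an accumulation point of $P$. We define a set of such events that misses the interior of every window with a small count. The last event before such a window is therefore followed by a gap of length at least $1$, which $\Diamond_1$ detects. The starting points of these gaps are sparse, and at the points of a sparse set the count can be read afresh.

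## 2. Preliminaries

We use three classical facts.

**(F1)** Over $(\mathbb R,<)$ with arbitrary unary predicates, each FO(<) formula with one free variable is equivalent to a formula built from Boolean connectives, $\mathsf U$ and $\mathsf S$ [K].

**(F2)** Over linear orders with unary predicates, each FO(<) formula is equivalent to a Boolean combination of formulas with at most two free variables. This is a standard consequence of the composition method; see [Ru, TMI].

**(F3)** A language of finite words accepted by a counter-free deterministic automaton is FO(<)-definable. Here *counter-free* means that if $w^r$ fixes a state, for some $r\ge1$, then so does $w$. Also, agreement on FO(<) sentences of quantifier rank at most $k$ is a congruence $\equiv_k$ on words, and its quotient is a finite aperiodic monoid [MP, S].

In Sections 3 and 4, $\mathcal C$ is a class of signals over $\mathbb R$. The logic $L$ contains the propositions and is closed under Boolean connectives, $\mathsf U$, $\mathsf S$ and shifts by $K$. We identify a formula with the set it defines. Equivalence and completeness refer to $\mathcal C$.

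Call a signal-dependent relation, set or sentence **definable** if a single FO(<) formula, whose predicates are formulas of $L$, defines it in all signals of $\mathcal C$. By (F1), the definable sets are exactly those expressible in $L$.

If $A$ is definable, so is $A+\gamma$ for each $\gamma\in K$. However, the binary relation $y=x+\gamma$ is not available in definitions. We say that $L$ is *closed* under an operator if the operator preserves definability.

## 3. From first-order logic to counting

For a word $w=A_1\cdots A_n$ of definable sets, say that $w$ is *realised* in an interval if the interval contains points $z_1<\dots<z_n$ with $z_i\in A_i$. Write $x\to_w y$ if $x<y$ and $w$ is realised in $(x,y)$.

Call a binary relation *simple* if, on pairs $x<y$, it is a Boolean combination of conditions $x\in A$, $y\in A$ and $x\to_w y$, with all sets definable. The next lemma is a form of Rubin's theorem ([Ru]; see [P, Theorem 12.32] and [TMI]). We include a proof.

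**Lemma 5.** Every definable binary relation is simple.

*Proof.* Mark $y$ by a new proposition $Y=\{y\}$. By (F1), the relation is given by the truth at $x$ of a $\mathsf U,\mathsf S$-formula over $Y$ and definable sets. For any such formula $\alpha$, write $\alpha(x;y)$ for the corresponding definable relation. We show by induction that it is simple. Atoms and Boolean connectives are immediate.

Suppose $\alpha$ and $\beta$ have simple descriptions. Let $W$ be a finite suffix-closed set containing the empty word and all words in those descriptions. The sets $I_w=\{z:z\to_w y\}$ are initial segments of $\mathbb R$, so they form a chain under inclusion. Split into finitely many cases by fixing:

- the truth values of the conditions on $y$ in the two descriptions;
- the inclusions among the $I_w$, for $w\in W$;
- the set $V=\{w\in W:x\in I_w\}$.

Each case is described by a simple condition, so we may work within one case.

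*Since.* For $z<x$ and $w\in W$, we have $z\to_w y$ exactly when $w=uv$ with $u$ realised in $(z,x]$ and $v\in V$. Hence, for $z<x$, both $\alpha(z;y)$ and $\beta(z;y)$ agree with definable relations of $z$ and $x$. So $(\alpha\,\mathsf S\,\beta)(x;y)$ agrees with a definable property of $x$.

*Until.* Choose $w\in V$ with $I_w$ smallest, and put $I=I_w\cap(x,\infty)$. Every point of $I$ belongs to the same sets $I_v$, $v\in W$, as $x$ does. So on $I$ the formulas $\alpha,\beta$ agree with fixed definable sets $\alpha_0,\beta_0$. A definable set $A$ meets $I$ exactly when $x\to_{Aw}y$, which is a simple condition.

If $\neg\alpha_0$ meets $I$, then every witness at $x$ for $\alpha\,\mathsf U\,\beta$ or for $\alpha_0\,\mathsf U\,\beta_0$ lies in $I$. The two formulas therefore agree at $x$.

Otherwise, $\alpha\,\mathsf U\,\beta$ holds at $x$ exactly when $\beta_0$ meets $I$ or
$$\exists t\notin I_w\ \bigl(\beta(t;y)\wedge\forall u<t\,(u\notin I_w\to\alpha(u;y))\bigr).$$
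The displayed condition is a definable property of $y$. ∎

For $\gamma>0$, the *Pnueli modalities* are
$$\mathrm{Pn}^\gamma(A_1,\dots,A_n)=\{x:x\to_{A_1\cdots A_n}x+\gamma\}.$$
The next lemma replaces the separation argument of [HOW]. The use of shifted predicates as atoms comes from [ORW, HOW]. Eliminating quantifiers through binary relations is in the spirit of Fortin [F].

**Lemma 6.** If $L$ is closed under all $\mathrm{Pn}^\gamma$ with $\gamma\in K_{>0}$, then $L$ is complete for $\mathrm{FO}[K]$.

*Proof.* A *block* is a formula $R(x+a,y+b)$, where $R$ is definable, $a,b\in K$, and the two variables may coincide. We make two observations.

First, a one-variable block $R(y+a,y+b)$ is a definable property of $y$. This is clear if $a=b$. If $a<b$, Lemma 5 expresses it as a Boolean combination of sets $\langle a\rangle A$, $\langle b\rangle A$ and $\langle a\rangle\mathrm{Pn}^{b-a}(A_1,\dots,A_n)$. The case $a>b$ is symmetric.

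Second, the relation $R^b(u,v):=R(u+b,v+b)$ is definable. Since translation is an order automorphism, it suffices to replace each predicate $A$ in the definition of $R$ by $\langle b\rangle A$. Moreover,
$$R(x+a,y+b)\iff R^b(x+a-b,\,y).$$

We now show by induction that every $\mathrm{FO}[K]$ formula is a Boolean combination of blocks. Only $\exists y\,\psi$ needs attention. By the two observations, we can rewrite the blocks of $\psi$ so that $y$ always occurs unshifted. Then $\exists y\,\psi$ is a definable relation applied to finitely many terms $x_i+a$ in the other variables. By (F2), it is a Boolean combination of blocks.

For a formula with one free variable, the first observation finishes the proof. ∎

Put
$$c_P^\gamma(x)=|P\cap(x,x+\gamma]|\in\mathbb N\cup\{\infty\}.$$
Say that $L$ **counts at** $\gamma\in K_{>0}$ if $\{x:c^\gamma_P(x)=n\}$ is definable for all definable $P$ and all $n\in\mathbb N$. Using $\langle\gamma\rangle P$, we can then also count in the open window $(x,x+\gamma)$.

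That counting yields the Pnueli modalities is due to Hirshfeld and Rabinovich [HR12]. Here is a short proof in our setting.

**Lemma 7.** If $L$ counts at $\gamma$, then $L$ is closed under $\mathrm{Pn}^\gamma$.

*Proof.* Fix $A_1,\dots,A_n$ with $n\ge1$. For $0\le i<n$, let
$$F_i(x)=\inf\{y:x\to_{A_{i+1}\cdots A_n}y\}\in[x,\infty],$$
and put $F=F_0$. We must define the condition $F(x)<x+\gamma$. The function $F$ is nondecreasing. Its graph and its set $X$ of finite values are definable.

Suppose $F(x)$ is finite and $F(y)\in(x,F(x)]$. If $y\ge x$, then $F(y)=F_0(x)$. If $y<x$, let $i$ be maximal such that $A_1\cdots A_i$ is realised in $(y,x]$. Then $i<n$, because $F(y)>x$. Every realisation of $A_{i+1}\cdots A_n$ after $x$ extends to one of the whole word after $y$. Conversely, by maximality of $i$, every realisation of the whole word after $y$ has its last $n-i$ points after $x$. Thus $F(y)=F_i(x)$.

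It follows that $j(x)=|X\cap(x,F(x)]|$ is at most $n$. Each condition $j(x)=j$ is definable. Since $F(x)\in X$,
$$F(x)<x+\gamma\iff |X\cap(x,x+\gamma)|\ge j(x).$$
This is a finite disjunction of definable conditions. ∎

## 4. Counting with one interval modality

### 4.1 Following the changes of the count

Fix a definable $P$ and $\gamma\in K_{>0}$. Write $c=c_P^\gamma$ and $Q=P-\gamma$. For $s\le t$, counting $P\cap(s,t+\gamma]$ in two ways gives
$$c(s)+|Q\cap(s,t]|=c(t)+|P\cap(s,t]|.$$
When $(P\cup Q)\cap(s,t]$ is finite, put $\delta(s,t)=|Q\cap(s,t]|-|P\cap(s,t]|$. With the convention $\infty+k=\infty$, we then have
$$c(t)=c(s)+\delta(s,t).\tag{1}$$

Call $[s,t]$ **$N$-tame** if $(P\cup Q)\cap(s,t]$ is finite and the values $\delta(s,u)$, for $u\in[s,t]$, differ pairwise by at most $N$. Subintervals of an $N$-tame interval are $N$-tame.

If $c\le N$ on $[s,t]$, then $[s,t]$ is $N$-tame. Indeed, finitely many windows $(u,u+\gamma]$ with $u\in[s,t]$ cover $(s,t+\gamma]$, so the finiteness condition holds and (1) applies.

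**Lemma 8.** For all $N\in\mathbb N$ and $k\in\mathbb Z$, the relation "$s\le t$, $[s,t]$ is $N$-tame and $\delta(s,t)=k$" is definable.

*Proof.* A bounded set of reals is finite exactly when it has no accumulation point, which FO(<) can express. When $(P\cup Q)\cap(s,t]$ is finite, read it as a word.

Consider the automaton with states $0,\dots,N$ and a sink. It adds $1$ at points of $Q\setminus P$, subtracts $1$ at points of $P\setminus Q$, and does nothing at points of $P\cap Q$. It enters the sink on leaving $\{0,\dots,N\}$.

This automaton is counter-free: if $w^r$ fixes a non-sink state, then the net change along $w$ is zero, so $w$ fixes that state. The required condition says that the word leads from some non-sink state $i$ to the state $i+k$. Apply (F3) and relativise to $(P\cup Q)\cap(s,t]$. ∎

Suppose every interval $[s,t]$ is $m$-tame. Then $P$ is finite on bounded intervals, so $c$ is finite and has a maximum. For $0\le i\le m$, define
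$$G_{m,i}=\{x:\text{every interval is $m$-tame, and }\max c-c(x)=i\}.$$
This set is definable by Lemma 8, because $c(y)-c(x)$ equals $\delta(x,y)$ or $-\delta(y,x)$.

Thus a bounded count is always definable up to an additive constant. We give a name to the ability to determine that constant.

**Definition.** $L$ is **calibrated** if the sentence $B_m^\gamma(P)$, that is, $\sup c^\gamma_P\le m$, is definable for all definable $P$, all $\gamma\in K_{>0}$ and all $m\in\mathbb N$.

**Lemma 9.** Let $L$ be calibrated, $P$ definable and $\gamma\in K_{>0}$.

1. The set $\{x:B_m^\gamma(P)\text{ and }c^\gamma_P(x)=n\}$ is definable.
2. Let $H$ be definable and $\lambda$-separated in every signal, for some fixed $\lambda>0$. Then $\{x\in H:c_P^\gamma(x)=n\}$ is definable.

*Proof.* For part 1, $B_m^\gamma(P)$ implies that every interval is $m$-tame. In that case $c(x)=n$ holds exactly when, for some $i\le m$, we have $x\in G_{m,i}$ and $\max c=n+i$. Calibration makes the last condition definable.

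For part 2, the set $H'=H+\gamma$ always satisfies $B_m^\gamma(H')$ with $m=\lceil\gamma/\lambda\rceil$. For $x\in H$, the point $x+\gamma$ is the $j$-th point of $H'$ after $x$, where $j=c^\gamma_{H'}(x)\le m$. By part 1, the relation "$x\in H$ and $y=x+\gamma$" is therefore definable. With both endpoints available, FO(<) can say that $(x,y]$ contains exactly $n$ points of $P$. ∎

### 4.2 Recovering the count

The following proposition is the central step.

**Proposition 10.** Let $L$ be calibrated and closed under $\Diamond_\lambda$. Then $L$ counts at every $\gamma\in K$ with $\gamma\ge\lambda$.

*Proof.* Fix $P$ and $n$, and use the notation of Section 4.1. Put $N=3n+2$. In this proof, "tame" means $N$-tame.

Call $u$ a *descent point* if there are $s<u<t$ such that $[s,t]$ is tame and
$$\delta(s,u)\le-(n+1),\qquad \delta(u,t)\le-(n+1),\qquad \delta(v,u)\le0\ \text{ for all }v\in[s,u].$$
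Let $D$ consist of the descent points and the accumulation points of $P$. By Lemma 8, $D$ is definable.

**Claim 1.** *If $c(x)\le n$, then $D\cap(x,x+\gamma)=\emptyset$.*

The interval $(x,x+\gamma)$ contains finitely many points of $P$, hence no accumulation point of $P$. Suppose it contains a descent point $u$, with witnesses $s,t$.

If $s\ge x$, then $(s,u]\subseteq(x,x+\gamma]$ contains at least $n+1$ points of $P$, a contradiction.

If $s<x$, then $\delta(x,u)\le0$, so $c(u)\le n$ by (1). This gives $c(t)\le n-(n+1)<0$, again a contradiction.

**Claim 2.** *If $c(x)\le n$, $a\le x$ and $D\cap(a,x]=\emptyset$, then $c<N$ on $[a,x]$. In particular, $[a,x]$ is tame.*

We may assume $a<x$. Let $s_0\in(a,x]$. The compact interval $[s_0,x]$ contains no accumulation point of $P$, and $c(x)$ is finite. Hence $P\cap(s_0,x+\gamma]$ is finite. By (1), on $[s_0,x]$ the function $c$ is a finite, right-continuous step function with finitely many jumps, each of size $1$.

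Suppose $c(s_0)\ge N$. Choose $s$ in the last step on which $c\ge N$. Then $c(s)=N$ and $c\le N$ on $[s,x]$, so $[s,x]$ is tame. Let $u$ be the first point after $s$ with $c(u)=2n+1$. Then $s<u<x$, and $c\ge c(u)$ on $[s,u]$. Also,
$$\delta(s,u)=-(n+1),\qquad \delta(u,x)=c(x)-(2n+1)\le-(n+1).$$
So $u$ is a descent point in $(a,x]$, a contradiction.

Thus $c<N$ on $(a,x]$. Every finite subset of $(a,a+\gamma]$ lies in $(s,s+\gamma]$ for all $s>a$ sufficiently close to $a$. Hence $c(a)<N$ too, which proves the claim.

Now define
$$H=\overline D\cap\neg\Diamond_\lambda D,\qquad J=\{y:[s,y]\text{ is tame for all }s\le y\},\qquad P'=P\cap(J+\gamma),$$
where $\overline D$ is the topological closure of $D$. All three sets are definable.

The set $H$ is $\lambda$-separated: for $d\in H$, the open interval $(d,d+\lambda)$ misses $D$, and hence misses $\overline D$. The set $J$ is an initial segment of $\mathbb R$, so
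$$c^\gamma_{P'}(y)=c(y)\quad\text{for all }y\in J.\tag{2}$$

We show that $c(x)=n$ if and only if one of the following holds.

- **(I)** For some $j\in\{0,\dots,N\}$ there is $d\in H$ with $d\le x$, $c(d)=j$, $[d,x]$ tame and $\delta(d,x)=n-j$.
- **(II)** $x\in J$, the sentence $B^\gamma_{n+N}(P')$ holds, and $c^\gamma_{P'}(x)=n$.

Both conditions are definable, by Lemmas 8 and 9. Each implies $c(x)=n$, by (1) and (2) respectively. Conversely, assume $c(x)=n$.

Suppose first that $D$ meets $(-\infty,x]$, and let $d=\sup(D\cap(-\infty,x])$. By Claim 1, $D$ misses $(d,x+\gamma)$. Since $\gamma\ge\lambda$, we have $d\in H$. Claim 2 with $a=d$ now gives (I).

Suppose instead that $D$ misses $(-\infty,x]$. Then Claim 2 gives $x\in J$, so $c^\gamma_{P'}(x)=n$. For any $y\in J$, the interval between $x$ and $y$ is tame, so $c(y)\le n+N$.

Take a nonempty finite subset of $P'$ lying in one window $(z,z+\gamma]$, and let $p$ be its largest point. The subset lies in $(p-\gamma,p]$, and $p-\gamma\in J$. Its size is therefore at most $c(p-\gamma)\le n+N$. This proves $B^\gamma_{n+N}(P')$, and hence (II). ∎

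**Proposition 11.** If $L$ is calibrated and closed under $\Diamond_\lambda$ for some $\lambda>0$, then $L$ is complete for $\mathrm{FO}[K]$.

*Proof.* Let $\gamma\in K_{>0}$, and choose an integer $m$ with $m\gamma\ge\lambda$. By Proposition 10 and Lemma 7, $L$ is closed under $\mathrm{Pn}^{m\gamma}$. We claim that
$$\Diamond_\gamma P=\mathrm{Pn}^{m\gamma}\bigl(P,\ P+\gamma,\ \dots,\ P+(m-1)\gamma\bigr).$$

If $p\in P\cap(x,x+\gamma)$, then the points $p+(i-1)\gamma$ witness the right side at $x$.

Conversely, let $z_1<\dots<z_m$ be witnesses, and put $p_i=z_i-(i-1)\gamma\in P$. Then $p_1>x$, $p_m<x+\gamma$ and $p_{i+1}>p_i-\gamma$. Let $i$ be least with $p_i<x+\gamma$. Either $i=1$, or $p_i>p_{i-1}-\gamma\ge x$. In both cases $p_i\in(x,x+\gamma)$.

So $L$ is closed under $\Diamond_\gamma$. Proposition 10, with $\gamma$ in place of $\lambda$, shows that $L$ counts at $\gamma$. Since $\gamma$ was arbitrary, Lemmas 7 and 6 give completeness. ∎

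## 5. Proofs of the completeness results

It remains to obtain calibration. We do this in three ways and then pass to the half-line.

### 5.1 Global sentences: Theorem 3(a)

Let $L$ extend $\mathrm{TL}[K,\{\lambda\}]$ by the operators $B^\gamma_m$, with arbitrary nesting. Each formula $B^\gamma_m(\theta)$ holds everywhere or nowhere. This logic is calibrated by construction, so it is complete by Proposition 11.

If $\beta$ is an innermost $B$-subformula of $\alpha$, then
$$\alpha\equiv(\beta\wedge\alpha[\mathrm{true}/\beta])\vee(\neg\beta\wedge\alpha[\mathrm{false}/\beta]).$$
Induction on the number of $B$-operators gives the stated form. ∎

### 5.2 A marked point: Theorem 3(b)

Let $L=\mathrm{TL}[K,\{\lambda\}]$. Under either hypothesis on $O$, the relation "$z\in O$ and $y=z+\gamma$" is definable for each $\gamma\in K_{>0}$:

- If $O$ is a singleton, it says that $z\in O$ and $y\in O+\gamma$.
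- If $K=\mathbb Z$ and $O$ is $1$-separated, then $z+1$ is the first point of $O+1$ after $z$. Iterate this $\gamma$ times.

Hence $\{z\in O:c_P^\gamma(z)\le j\}$ is definable for every definable $P$. Since $O$ is nonempty,
$$B_m^\gamma(P)\iff\exists z\in O\ \bigvee_{i=0}^m\bigl(z\in G_{m,i}\wedge c^\gamma_P(z)\le m-i\bigr).$$
So $L$ is calibrated, and Proposition 11 applies. ∎

### 5.3 Short intervals: sufficiency in Theorem 1(b)

Let $L=\mathrm{TL}[K,E]$, where $E$ contains arbitrarily small numbers. Fix a definable $P$, a length $\gamma\in K_{>0}$ and $m\in\mathbb N$. Choose $\varepsilon\in E$ with $(m+1)^2\varepsilon\le\gamma$.

The $k$-fold iterate of $\Diamond_\varepsilon$ is $\Diamond_{k\varepsilon}$. So for $1\le j\le m+1$ we can define
$$W_j=\bigvee\ \Diamond_{k_1\varepsilon}\bigl(P\wedge\Diamond_{k_2\varepsilon}(P\wedge\dots\wedge\Diamond_{k_j\varepsilon}P)\bigr),$$
where the disjunction ranges over positive integers with $k_1+\dots+k_j\le\gamma/\varepsilon+j$. Then
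$$c(x)\ge j\ \Longrightarrow\ x\in W_j\ \Longrightarrow\ |P\cap(x,x+\gamma+j\varepsilon)|\ge j.\tag{3}$$
For the first implication, take $x=p_0<p_1<\dots<p_j\le x+\gamma$ with $p_1,\dots,p_j\in P$, and set $k_i=\lfloor(p_i-p_{i-1})/\varepsilon\rfloor+1$. The second implication is immediate.

We claim that
$$B_m^\gamma(P)\iff\exists x\ \bigvee_{i=0}^m\bigl(x\in G_{m,i}\wedge x\notin W_{m-i+1}\bigr).$$

If the right side holds, then $c(x)\le m-i$ by (3). Hence $\max c=c(x)+i\le m$.

Conversely, assume $B_m^\gamma(P)$. By the pigeonhole principle, some interval $(y,y+\gamma/(m+1)]$ misses $P$. Put $x=y-\gamma$, $i=\max c-c(x)$ and $j=m-i+1$. Then $x\in G_{m,i}$ and $c(x)<j$. Since $j\varepsilon\le\gamma/(m+1)$, the interval $(x,x+\gamma+j\varepsilon)$ contains only $c(x)$ points of $P$. By (3), $x\notin W_j$.

So $L$ is calibrated, and Proposition 11 applies. ∎

### 5.4 The half-line: sufficiency in Theorem 1(a)

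Fix $\lambda\in E$ and an $\mathrm{FO}[K]$ formula $\varphi(x)$. Extend each half-line signal to $\mathbb R$ by making all propositions false at negative times and adding a new proposition $O=\{0\}$. Using $O$, relativise the quantifiers of $\varphi$ to $[0,\infty)$.

By Theorem 3(b), some $\psi\in\mathrm{TL}[K,\{\lambda\}]$, evaluated in the extension, agrees with $\varphi$ at every $x\ge0$. We must simulate $\psi$ within the half-line.

By induction, each subformula of $\psi$ has a constant truth value on some ray $(-\infty,-M)$, with $M$ independent of the signal. Boolean connectives, $\mathsf U$ and $\mathsf S$ preserve constancy on such a ray, while shifts and $\Diamond_\lambda$ move its endpoint by a bounded amount. Choose $M\in K_{>0}$ so large that all subformulas are constant on $(-\infty,-M]$.

For each subformula $\theta$ we build a half-line formula $\theta^*$ that holds at $x\ge0$ exactly when $\theta$ holds at $x-M$ in the extension. Let $o=\neg(\mathrm{true}\,\mathsf S\,\mathrm{true})$, which defines $\{0\}$ on the half-line. Let
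$$\mathrm{init}(\alpha)=(o\wedge\alpha)\vee\bigl(\mathrm{true}\,\mathsf S\,(o\wedge\alpha)\bigr),$$
which says that $\alpha$ holds at $0$.

The map $*$ commutes with Boolean connectives, $\mathsf U$, $\Diamond_\lambda$ and non-negative shifts. The other clauses, for $\gamma>0$, are
$$P^*=\langle-M\rangle P,\qquad O^*=\langle-M\rangle o,$$
$$(\alpha\,\mathsf S\,\beta)^*=(\alpha^*\,\mathsf S\,\beta^*)\vee(o\wedge\alpha^*\wedge\beta^*),$$
$$(\langle-\gamma\rangle\alpha)^*=\langle-\gamma\rangle\alpha^*\vee\bigl(\neg\langle-\gamma\rangle\mathrm{true}\wedge\mathrm{init}(\alpha^*)\bigr).$$

These clauses are correct by constancy on $(-\infty,-M]$. For Since at a time after $-M$, any witness before $-M$ can be replaced by $-M$. At $-M$ itself, $\alpha\,\mathsf S\,\beta$ is equivalent to $\alpha\wedge\beta$. A shift that lands before $-M$ sees the same value as at $-M$.

Hence $\langle M\rangle\psi^*$ is equivalent to $\varphi$ over $\mathbb R_{\ge0}$. ∎

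Corollary 2 follows by taking $\lambda\in K$. For $K=\mathbb Z$ take $\lambda=1$, and note that every nonzero shift is an iterate of $\langle1\rangle$ or $\langle-1\rangle$.

## 6. Lower bounds

### 6.1 The full line

The next proposition gives necessity in Theorem 1(b) and the last sentence of Theorem 4. It extends the periodic-signal method of [HR07] to incommensurable constants.

**Proposition 12.** Suppose $E$ is bounded away from $0$, or empty. Extend $\mathrm{TL}[\mathbb R,E]$ by finitely many $\mathrm{FO}[\mathbb R]$-definable modalities. For every $\gamma>0$ there is an $n$ such that the resulting logic cannot express $|P\cap(x,x+\gamma)|\ge n$ over $\mathbb R$.

*Proof.* By Lemma 6, the logic with $\mathsf U$, $\mathsf S$, all shifts and all Pnueli modalities is complete for $\mathrm{FO}[\mathbb R]$. So we may assume that the finitely many added modalities are Pnueli modalities. Regard $\Diamond_\varepsilon$ as the unary $\mathrm{Pn}^\varepsilon$. Choose $a_0>0$ such that $\ell a_0<\eta$ for every $\ell$-ary modality $\mathrm{Pn}^\eta$ of the logic.

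Consider the signals $P=a\mathbb Z$ with $0<a\le a_0$. In such a signal every formula defines an $a$-periodic set. Hence $\mathrm{Pn}^\eta(A_1,\dots,A_\ell)$ holds exactly when every $A_i$ is nonempty, that is, when $\bigwedge_i(\mathrm{true}\,\mathsf U\,A_i)$ holds.

Shifts commute with Boolean connectives, $\mathsf U$ and $\mathsf S$. So any formula $\alpha$ is equivalent, on all these signals, to a single $\mathsf U,\mathsf S$-formula over atoms $\langle d_0\rangle P,\dots,\langle d_r\rangle P$. We take the $d_i$ distinct, with $d_0=0$.

Fix $n>\gamma/a_0$ and suppose that $\alpha$ expresses the stated property. Choose $a\in(\gamma/n,a_0)$ such that the numbers $d_i/a$ are distinct modulo $1$. This excludes only countably many values of $a$.

By simultaneous Dirichlet approximation, there are arbitrarily large integers $k$ for which all the numbers $(k-1)d_i/a$ are as close to integers as we wish. For such $k$, the fractional parts of the numbers $-kd_i/a$ are distinct and are ordered in the same way as those of the numbers $-d_i/a$.

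The structures $(\mathbb R,<,(P-d_i)_{i\le r})$ for $P=a\mathbb Z$ and for $P=(a/k)\mathbb Z$ are then isomorphic by a map fixing $0$. So $\alpha$ has the same value at $0$ in both. But $(0,\gamma)$ contains fewer than $n$ points of $a\mathbb Z$, and at least $n$ points of $(a/k)\mathbb Z$ when $k$ is large. This is a contradiction. ∎

### 6.2 The half-line

The next proposition gives necessity in Theorem 1(a).

**Proposition 13.** For every $\gamma>0$, $\mathrm{TL}[\mathbb R,\emptyset]$ cannot express $\Diamond_\gamma P$ over $\mathbb R_{\ge0}$, even for finite sets $P$.

*Proof.* Let $\alpha$ be a formula of this logic in the proposition $P$. View the signal on $\mathbb R$, relativise Since and the shifts to the predicate $T=[0,\infty)$, and push all shifts to the atoms. At non-negative times, $\alpha$ is then equivalent to an FO(<) formula, of some rank $k$, over predicates $P-d_i$ and $T-d_i$ for $0\le i\le r$. We take the $d_i$ distinct, with $d_0=0$.

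Fix $b>2\max_i|d_i|$ and consider finite sets $P\subseteq(b,\infty)$. Label each point $t\in\bigcup_i(P-d_i)$ by the nonempty set $\{i:t+d_i\in P\}$. Reading the labels in order gives a word $w(P)$. All labelled points lie to the right of all the points $-d_i$.

A point $p\in P$ determines a factorisation $w(P)=u\sigma v$, where $\sigma$ is the label of $p$. The truth of $\alpha$ at $p$ depends only on $\sigma$ and on the $\equiv_k$-classes of $u$ and $v$. Indeed, up to isomorphism the coloured line consists of a fixed initial piece followed by one point and one open interval for each letter. So winning Ehrenfeucht–Fraïssé strategies on the words lift to the lines.

We use two constructions.

1. *Concatenation.* Translating $P$ does not change $w(P)$. If $\min P'-\max P>b$, then $w(P\cup P')=w(P)w(P')$.
2. *Compression.* Every word $\sigma_1\cdots\sigma_\ell$ occurs as a factor of some $w(P)$ within a time interval shorter than $\gamma$. To see this, choose large $t_1<\dots<t_\ell$ in an interval shorter than $\gamma$ and than every nonzero $|d_i-d_{i'}|$. Then put $P=\{t_j+d_i:i\in\sigma_j\}$.

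By compression, there is a nonempty finite $P_0$ such that the class of $A=w(P_0)$ lies in the minimal ideal of the monoid of $\equiv_k$-classes. The minimal ideal of a finite aperiodic monoid is a rectangular band, so each of its elements $e$ satisfies $ege=e$ for all $g$ in the monoid. Thus
$$AuA\equiv_k A\quad\text{for every word }u.$$

Let $h=h_1\sigma h_2$ be the word of a singleton, where $\sigma=\{0\}$. We build two signals, and in each we evaluate $\alpha$ at the letter $\sigma$ of the displayed factor $h$.

- The first has word $AhA$. It is obtained by concatenation, with gaps longer than both $b$ and $\gamma$. Here $\Diamond_\gamma P$ is false.
- The second has word $A(u\,AhA\,v)A$, where the bracketed word is obtained by compressing $AhA$. Here $\Diamond_\gamma P$ is true, because some letter of $A$ contains $0$.

Since $AuAh_1\equiv_kAh_1$ and $h_2AvA\equiv_kh_2A$, the formula $\alpha$ has the same value in both. ∎

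This completes the proof of Theorem 1.

### 6.3 Proof of Theorem 4

Proposition 12 covers $\mathbb R$, so we work over $\mathbb R_{\ge0}$.

Suppose $K$ is generated by positive numbers $\gamma_1,\dots,\gamma_r$. Any $\gamma\in K$ equals $a-b$, where $a$ and $b$ are sums of generators. On the half-line, $\langle\gamma\rangle=\langle a\rangle\langle-b\rangle$. By Theorem 1(a), the modalities $\mathsf U$, $\mathsf S$, $\Diamond_{\gamma_1}$ and $\langle\pm\gamma_i\rangle$ form a finite basis.

Conversely, suppose there is a finite basis. It is definable in $\mathrm{FO}[K_0]$ for some nonzero finitely generated subgroup $K_0\subseteq K$. Choose a positive $\lambda\in K_0$. By Theorem 1(a), $\mathrm{TL}[K_0,\{\lambda\}]$ is then complete for $\mathrm{FO}[K]$.

Take the signal in which all propositions are empty. By induction, every formula of $\mathrm{TL}[K_0,\{\lambda\}]$ defines in it a finite union of intervals with endpoints in $K_0\cup\{\infty\}$. But $\mathrm{FO}[K]$ defines $\{\gamma\}$ for every $\gamma\in K_{>0}$. Hence $K=K_0$. ∎
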